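\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Bin}{Bin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Limit profiles for the Burnside process on unlabeled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the mixing time of the Burnside process for graphs on $n$ vertices up to isomorphism. The worst-case total variation distance after $cn$ steps converges to $\max_{k\ge1}\{1-(1-e^{-2kc})^k\}$. Hence the mixing time is asymptotic to $n\log 2$ and there is no cutoff. Directed graphs and uniform hypergraphs have the same profile at half the speed. More generally, let any permutation group of degree $n$ act on the colorings of pairs, or of $s$-tuples for a fixed $s\ge2$. We show that the process always mixes in $O(n)$ steps, whereas for colorings of points it can be exponentially slow. These results come from comparing the process, from every starting state, with the chain that repeatedly raises a permutation to a random power.
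\end{abstract}

\section{Introduction and main results}

Jerrum \cite{jerrum} introduced the Burnside process as a way to sample the unlabeled objects of P\'olya theory, and raised the question of whether it mixes in polynomial time. Goldberg and Jerrum \cite{gj} showed that for some permutation groups it does not. Since then the problem has been to decide which actions mix rapidly. The solved cases do not include the standard example of P\'olya theory, graphs up to isomorphism. As far as we know, the only bound available there was the general one, of order $n!$. This paper settles that case sharply. It also shows that Jerrum's question has a positive answer for \emph{every} permutation group once pairs are colored in place of points.

Let a finite group $G$ act on a finite set $\X$. Write $G_x$ for the stabilizer of $x$ and $\X^\sigma$ for the set of points fixed by $\sigma$. One step of the Burnside process from $x$ has two parts:
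\begin{enumerate}
\item Draw $\sigma$ uniformly from $G_x$.
\item Draw the next state $y$ uniformly from $\X^\sigma$.
\end{enumerate}
The resulting kernel is
\begin{equation}\label{eq:kernel}
P(x,y)=\frac{1}{|G_x|}\sum_{\sigma\in G_x\cap G_y}\frac1{|\X^\sigma|}.
\end{equation}
It is ergodic and reversible for $\pi(x)\propto|G_x|$, which gives every orbit the same mass. Let $P^t_x$ be the law after $t$ steps from $x$, and put
\[
d(t)=\max_{x\in\X}\Vert P_x^{\lfloor t\rfloor}-\pi\Vert_{\TV},\qquad t_{\mathrm{mix}}=\min\{t:d(t)\le 1/4\}.
\]

We study the following actions. Fix $s\ge2$. Let $\Omega$ be either the set of $s$-subsets of $[n]=\{1,\dots,n\}$ or the set of $s$-tuples of distinct elements of $[n]$. We call the elements of $\Omega$ \emph{positions}. For $q\ge2$, let $\X=[q]^\Omega$ be the set of \emph{colorings}, and let a subgroup $G\le S_n$ act by relabeling the vertices $[n]$. When $q=2$ and $G=S_n$, the orbits include unlabeled graphs, directed graphs and $s$-uniform hypergraphs, according to the choice of $\Omega$. The \emph{graph case} is the one in which $\Omega$ consists of $2$-subsets. For $c>0$ define
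\[
\Psi(c)=\max_{k\ge1}\left\{1-(1-e^{-kc})^k\right\}.
\]

\begin{theorem}\label{thm:profile}
Fix $s\ge2$ and $c>0$. Let $n\to\infty$, with $q\ge2$ allowed to depend on $n$.
\begin{enumerate}
\item If $G=S_n$, then in the graph case $d(cn)\to\Psi(2c)$.
\item If $G=S_n$, then in every other case $d(cn)\to\Psi(c)$.
\item For any sequence of subgroups $G\le S_n$, in every case, $\limsup d(cn)\le\Psi(c)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The function $\Psi$ is continuous and takes values in $(0,1)$, so there is no cutoff when $G=S_n$.
\item If $c\ge\log2$, then $1-(1-e^{-kc})^k\le ke^{-kc}\le e^{-c}$, and so $\Psi(c)=e^{-c}$. Thus $t_{\mathrm{mix}}\sim n\log2$ for unlabeled graphs, and $t_{\mathrm{mix}}\le(2\log 2+o(1))n$ for every group.
\item The lower bounds are proved by testing a union of orbits. The same limits therefore hold for the distance between the orbit of the current state and a uniform orbit.
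\end{enumerate}
\end{remark}

Theorem~\ref{thm:profile} is deduced from an estimate that applies to each group and each starting state. For an integer $m\ge1$, let $J_1,J_2,\dots$ be independent and uniform on $[m]$, and set
\[
\phi(m,t)=\Prob(m\nmid J_1J_2\cdots J_t)\quad(t\ge0),\qquad \phi(m,t)=1\quad(t<0).
\]
This is the chance that an element of order $m$ has not reached the identity after being raised to a random power $t$ times. For squarefree $m$ and $t\ge0$,
\begin{equation}\label{eq:coins}
\phi(m,t)=1-\prod_{p\mid m}\left(1-\left(1-\tfrac1p\right)^t\right).
\end{equation}
In the graph case, call a prime \emph{locked} for $\sigma\in S_n$ if it divides the lengths of at least two cycles of $\sigma$. In the other cases, call every prime dividing the order $\ord\sigma$ locked. Let $\ord^*\sigma$ be the largest divisor of $\ord\sigma$ whose prime factors are all locked.

\begin{theorem}\label{thm:bound}
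Fix $s\ge2$, let $n$ be sufficiently large in terms of $s$, and put $T=\lceil(\log n)^{22}\rceil$. For all $q\ge2$, $G\le S_n$, $x\in\X$ and integers $t\ge1$,
\begin{equation}\label{eq:start}
\frac1{|G_x|}\sum_{\sigma\in G_x}\phi(\ord^*\sigma,t+T)-n^{-\log n}
\le\Vert P^t_x-\pi\Vert_{\TV}\le
\frac1{|G_x|}\sum_{\sigma\in G_x}\phi(\ord\sigma,t-T)+n^{-\log n}.
\end{equation}
Moreover,
\begin{equation}\label{eq:worst}
\max_{\sigma\in G}\phi(\ord^*\sigma,t+T)-n^{-\log n}\le d(t)\le\max_{\sigma\in G}\phi(\ord\sigma,t-T)+n^{-\log n}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Outside the graph case $\ord^*=\ord$. The orders of the elements of $G_x$ then determine the whole curve $t\mapsto\Vert P^t_x-\pi\Vert_{\TV}$, up to a shift by $T$ steps and the stated error. We have not tried to reduce the exponent $22$.
\item Theorem~\ref{thm:bound} still holds, with the same proof, if further $G$-invariant sets of positions are colored as well. The proof only needs $G_x$ to be a group of automorphisms of the coloring of $\Omega$. So it covers loops, vertex colors, and relational structures with any finite signature that includes a relation of arity at least two.
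\end{enumerate}
\end{remark}

We sketch the argument next. Section~\ref{sec:background} reviews earlier work. Section~\ref{sec:aut} describes the automorphisms of a random element of $\X^\sigma$, and Section~\ref{sec:proofs} proves the two theorems. Section~\ref{sec:examples} gives examples, Section~\ref{sec:related} compares the process with other samplers, and Section~\ref{sec:other} turns to other actions.

\subsection{Proof overview}

The plan comes from Howes's analysis of the Burnside process on Sylow double cosets \cite{howes}. It has two parts.

\subsubsection{Most orbits are large}

Let $B$ be the set of states with trivial stabilizer. Howes observed that the process is uniform on $B$ when conditioned to be there. If $\pi(B)$ is close to $1$, the distance to stationarity is therefore close to the probability of being outside $B$. The mixing problem becomes the question of how long a symmetry survives.

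\subsubsection{Approximate lumping to the order}

In \cite{howes} the process lumps exactly to the size of the stabilizer. The lumped chain is close to one that flips independent coins with heads probability $1/p$ and discards those that land heads. For graphs, the stabilizer can be any finite group, and we have no such exact lumping. We follow instead the order of the permutation $\sigma$ drawn in the first half of each step.

The main new ingredient is Proposition~\ref{prop:good}. It says that, for \emph{every} $\sigma$, the automorphisms of a random $\sigma$-invariant coloring can only rotate or reflect the long cycles of $\sigma$. As a result, each large prime $p$ dividing $\ord\sigma$ behaves like an independent coin with heads probability $1/p$, and no new large prime appears. When the large primes are gone, the identity is reached within $T$ steps.

The slowest permutations carry $k$ primes of size about $n/k$, which gives $\Psi$. In the graph case a lone $p$-cycle is quickly destroyed by a reflection. A prime then needs $2p$ vertices to survive, and this accounts for the factor of two.

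\section{Background}\label{sec:background}

\subsection{Mixing of the Burnside process}

For an arbitrary action, $d(t)\le(1-1/|G|)^t$ \cite{chen}. The examples in \cite{gj}, where $G$ permutes the coordinates of a word, have mixing time exponential in the degree of $G$. Goldberg's survey \cite{goldberg} discusses the wider question of which families of actions are tractable.

Rapid mixing has been proved one family at a time. Examples are $S_n$ acting on words \cite{diaconis,dz,fp1}, set partitions \cite{paguyo}, conjugacy classes of groups with abelian centralizers \cite{rahmani}, and parking functions \cite{fp1}. The process has also been implemented for trees \cite{bd} and for integer partitions and contingency tables \cite{dh}. Limit profiles are known for Sylow double cosets \cite{howes} and for words over a fixed alphabet \cite{ns,fp2}. The chain formed by the group elements, which we use throughout, is studied systematically by Feng \cite{feng}.

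\subsection{Graphs with a prescribed symmetry}

Almost all graphs have no nontrivial automorphism \cite{er}. Cameron \cite{cameron} studied random graphs conditioned to admit a fixed abstract group. When $\sigma$ is an $n$-cycle, the $\sigma$-invariant graphs are the circulants, and almost all of them have dihedral automorphism group \cite{bdm,dsv}. This belongs to a line of work on Cayley graphs begun by Babai and Godsil \cite{bg}.

We need such a statement for all cycle types at once, with a superpolynomially small failure probability, and we prove it directly. Two ingredients are familiar from elsewhere. Union bounds over small sets with many distinct differences are used for cliques in random Cayley graphs \cite{green}. Passing from an approximate rotation to an exact one is in the spirit of linearity testing \cite{blr}.

\section{Automorphisms of invariant colorings}\label{sec:aut}

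In this section and the next, $n$ is large in terms of $s$, and
\[
\lambda=\log n,\qquad r=\lceil\lambda^2\rceil,\qquad K=\lceil\lambda^9\rceil .
\]
A quantity is \emph{negligible} if it is at most $e^{-\beta\lambda^3}$, where $\beta>0$ depends only on $s$. A sum of $n^{O(1)}$ negligible quantities is negligible. We write $\Aut(x)$ for the stabilizer of $x$ in $S_n$, so that $G_x=G\cap\Aut(x)$.

Fix $\sigma\in S_n$, and count fixed points as cycles. Label each cycle of length $l$ by $\Z_l$ so that $\sigma$ acts as $y\mapsto y+1$. A cycle is \emph{long} if $l\ge K$. A \emph{symmetry} of a cycle is a rotation $y\mapsto y+b$ or, in the graph case only, a reflection $y\mapsto b-y$.

\begin{definition}\label{def:good}
A coloring $x\in\X^\sigma$ is \emph{good for $\sigma$} if every $a\in\Aut(x)$ has the following properties.
\begin{enumerate}
\item[(a)] It maps each long cycle to itself and acts on it by a symmetry.
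\item[(b)] If the lengths of two distinct cycles have greatest common divisor $\gamma\ge K$, then it rotates both, by amounts that are congruent modulo $\gamma$.
\item[(c)] If $\sigma$ has at least $K$ cycles, then it maps every cycle to itself.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:good}
For every $\sigma\in S_n$, the probability that a uniform element of $\X^\sigma$ is not good for $\sigma$ is negligible.
\end{proposition}

For the rest of the section $x$ is uniform on $\X^\sigma$. This means that the orbits of $\langle\sigma\rangle$ on $\Omega$ receive independent uniform colors.

\subsection{A counting lemma}

There may be only about $n/2$ such orbits, which is too few for a union bound over $S_n$. We take union bounds over partial maps instead.

The \emph{shape} of an $s$-subset of $[n]$ is its orbit under $\langle\sigma\rangle$. Let $W\subseteq[n]$ and let $f:W\to[n]$ be injective. We say that $f$ \emph{respects} $x$ if $x(f(e))=x(e)$ for all positions $e$ with entries in $W$. We say that $f$ \emph{changes} an $s$-set $E\subseteq W$ if $E$ and $f(E)$ have different shapes. Let $M(f)$ be the number of different shapes among the sets that $f$ changes.

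\begin{lemma}\label{lem:count}
For each fixed $f$, the probability that $f$ respects $x$ is at most $2^{-M(f)/2}$.
\end{lemma}
\begin{proof}
Choose changed sets $E_1,\dots,E_M$ with different shapes, where $M=M(f)$, and let $e_i$ be a position with underlying set $E_i$. Form a graph on the orbits of $\langle\sigma\rangle$ on $\Omega$ by joining the orbit of $e_i$ to the orbit of $f(e_i)$. This graph has no loops and has at least $M$ non-isolated vertices. It therefore contains a forest with at least $M/2$ edges. If $f$ respects $x$, then the two ends of every edge of the forest have the same color. This has probability at most $q^{-M/2}$.
\end{proof}

A set $V\subseteq\Z_l$ is \emph{Sidon} if $|V\cap(V+b)|\le1$ for all $b\ne0$. Inside one cycle, shapes are translation classes, so distinct $s$-subsets of a Sidon set have distinct shapes.

If $v_1,\dots,v_j$ are independent and uniform in $\Z_l$, then they are distinct and form a Sidon set with probability at least $1-2j^4/l$. Indeed, failure forces $v_i-v_{i'}=v_k-v_{k'}$ for two different ordered pairs of distinct indices, and each such equation has probability at most $2/l$. The same lower bound follows for a uniform $j$-subset. For $j\le r$ and $l\ge K$ the bound is $1-o(1)$.

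\subsection{Long cycles}

\begin{lemma}\label{lem:long}
Let $C$ be a long cycle. Outside an event of negligible probability, every injection $f:C\to[n]$ that respects $x$ is a symmetry of $C$.
\end{lemma}
\begin{proof}
Let $l=|C|$. Choose $\theta\in(0,1/(4s))$ whose binary entropy is at most $1/(8s)$, so that $\sum_{j\le\theta l}\binom lj\le2^{l/(8s)}$. Put $\eta=\theta/(s+2)$.

\emph{Step 1: few sets are changed.} Suppose that $f$ changes more than a fraction $\eta$ of the $s$-subsets of $C$. For a uniform $r$-subset $W\subseteq C$, the expected fraction of $s$-subsets of $W$ that are changed exceeds $\eta$. Also $W$ is Sidon with probability $1-o(1)$. Hence there is a Sidon set $W$ of size $r$ with $M(f|_W)\ge\frac\eta2\binom rs$.

There are at most $n^{2r}$ injections whose domain has size $r$. By Lemma~\ref{lem:count}, the probability that one of them has $M\ge\frac\eta2\binom rs$ and respects $x$ is at most
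\[
n^{2r}\,2^{-\eta\binom rs/4}.
\]
This is negligible, because $n^{2r}=e^{O(\lambda^3)}$ and $\binom rs\ge\binom r2\ge\lambda^4/3$. We may therefore assume that $f$ changes at most a fraction $\eta$ of the $s$-subsets of $C$.

\emph{Step 2: $f$ is close to a rotation or reflection.} Call $(v_0,\dots,v_s)\in C^{s+1}$ \emph{nice} if its entries are distinct, the set $V$ of entries is Sidon, and no $s$-subset of $V$ is changed. A uniform tuple is nice with probability at least $1-(s+1)\eta-o(1)\ge1-\theta$. For a nice tuple $f(V)\subseteq C$. We claim that $f$ agrees on $V$ with a map $\omega(y)=\pm y+b$, where the sign is $+$ if $s\ge3$.

If $s=2$, then $f(v)-f(v')=\pm(v-v')$ for each of the three pairs in $V$. Two of the pairs have the same sign $\varepsilon$. These two pairs overlap and cover $V$, so $f(v)-\varepsilon v$ is constant on $V$.

If $s\ge3$, put $E_i=V\setminus\{v_i\}$ and write $f(E_i)=E_i+b_i$. For $i\ne j$, the set $f(E_i\cap E_j)$ has at least two elements and lies in $(V+b_i)\cap(V+b_j)$. Since $V$ is Sidon, all the $b_i$ equal a single $b$. Then $f(V)=V+b$, and removing $f(E_i)$ shows that $f(v_i)=v_i+b$. This proves the claim.

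The map $\omega$ is determined by its values at $v_1$ and $v_2$, because the Sidon property gives $v_1-v_2\ne v_2-v_1$. Fix $v_1,\dots,v_s$ so that at least $(1-\theta)l$ choices of $v_0$ give a nice tuple. All these tuples give the same $\omega$. Thus $f=\omega$ on a set $U\subseteq C$ with $|U|\ge(1-\theta)l$.

\emph{Step 3: there are no exceptional vertices.} Suppose that $f(u)\ne\omega(u)$ for some $u\in C$, and let $f'$ be the restriction of $f$ to $U\cup\{u\}$. Consider the $\binom{l-1}{s-1}$ sets $E=\{u\}\cup Y$ of size $s$ in $C$, where $u\notin Y$. At least three quarters of them have $Y\subseteq U$, and a fraction $1-o(1)$ of them are Sidon. We show that $f'$ changes all but at most two of the sets with both properties.

This is clear if $f(u)\notin C$. Otherwise $f(u)=\omega(u')$ with $u'\ne u$, and $f'(E)=\omega(\{u'\}\cup Y)$ has the same shape as $\{u'\}\cup Y$. Suppose that $\{u'\}\cup Y=E+b$. If $s\ge3$, then $Y\subseteq E\cap(E+b)$ forces $b=0$, which contradicts $u'\ne u$. If $s=2$ and $Y=\{y\}$, then $u'-y=-(u-y)$. This equation has at most two solutions $y$.

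Hence $f'$ changes at least half of the sets $E$. Each shape has at most $s$ members containing $u$, so $M(f')\ge(l-1)/(2s)$. The map $f'$ is specified by $\omega$, $U$, $u$ and $f(u)$, so there are at most $2n^32^{l/(8s)}$ possibilities for it. The probability that one of them respects $x$ is at most
\[
2n^3\,2^{l/(8s)-(l-1)/(4s)},
\]
which is negligible. We may therefore assume that $f=\omega$ on all of $C$.

It remains to exclude reflections when $\Omega$ consists of ordered pairs. If a reflection respects $x$, then $x(0,y)=x(0,-y)$ for all $y\ne0$ in $C$. This has probability $q^{-\lfloor(l-1)/2\rfloor}$, which is negligible.
\end{proof}

The next lemma shows that cycles with a large common factor must turn together.

\begin{lemma}\label{lem:link}
Let $C\ne C'$ be cycles whose lengths have greatest common divisor $\gamma\ge K$. Outside an event of negligible probability, every map on $C\cup C'$ that acts on each cycle by a symmetry and respects $x$ rotates both cycles, by amounts that are congruent modulo $\gamma$.
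\end{lemma}
\begin{proof}
For $y\in C$ and $y'\in C'$, let $E(y,y')=\{y,y+1,\dots,y+s-2\}\cup\{y'\}$. By the Chinese remainder theorem, $E(y,y')$ and $E(z,z')$ have the same shape exactly when $y-y'\equiv z-z'\pmod\gamma$.

If $f$ rotates the two cycles by $b\not\equiv b'\pmod\gamma$, then it changes all these sets, and $M(f)\ge\gamma$. If $f$ reflects one of the cycles, then we are in the graph case, and we may assume that $f(y)=b-y$ on $C$. Fix $y'\in C'$. The pair $\{y,y'\}$ is unchanged only if $2y\equiv b+y'-f(y')\pmod\gamma$. This holds for at most two residues $y$, so $M(f)\ge\gamma-2$.

There are at most $4n^2$ maps to consider, and $4n^22^{-(\gamma-2)/2}$ is negligible.
\end{proof}

\subsection{Many cycles}

\begin{lemma}\label{lem:many}
Suppose that $\sigma$ has at least $K$ cycles. Outside an event of negligible probability, every $a\in\Aut(x)$ maps every cycle to itself.
\end{lemma}
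\begin{proof}
We first show that every $a\in\Aut(x)$ preserves all but fewer than $3r$ cycles. Suppose that $a$ fails to preserve $3r$ cycles. In each of them choose a vertex that $a$ sends out of its cycle. Draw an arrow from one of these cycles to another if $a$ sends the chosen vertex of the first into the second. There are no loops and all out-degrees are at most one. Every subgraph then has a vertex of degree at most two, so the graph is $3$-colorable and has an independent set of size $r$.

Let $W$ be the corresponding set of $r$ chosen vertices. They lie in distinct cycles, and $a(W)$ avoids these cycles. Hence $M(a|_W)=\binom rs$. By Lemma~\ref{lem:count}, the probability that some such map respects $x$ is at most $n^{2r}2^{-\binom rs/2}$, which is negligible.

Now fix distinct cycles $C$ and $C'$. From the other cycles form $h=\lfloor(K-2)/(s-1)\rfloor$ disjoint lists, each consisting of $s-1$ distinct cycles. If $(D_1,\dots,D_{s-1})$ is the $i$th list and $u\in C$, let $N_i(C)$ be the multiset of colors of the positions with entries $u,y_1,\dots,y_{s-1}$, in this order, where $y_j\in D_j$. Since $x$ is $\sigma$-invariant, this does not depend on the choice of $u$. Define $N_i(C')$ in the same way.

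These $2h$ multisets depend on disjoint families of orbits, so they are independent. Each takes any given value with probability at most $1/2$. Indeed, once all but one of its orbits are colored, different colors for the last orbit give different multisets. By Hoeffding's inequality, the probability that $N_i(C)=N_i(C')$ for at least $3h/4$ indices $i$ is at most $e^{-h/8}$. This is negligible, and we exclude this event for all pairs $C\ne C'$.

If $a\in\Aut(x)$ sent a vertex of $C$ into $C'$, then $N_i(C)=N_i(C')$ would hold for every list whose cycles are all preserved by $a$. There are more than $h-3r\ge3h/4$ such lists, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Apply Lemma~\ref{lem:long} to each long cycle, Lemma~\ref{lem:link} to each pair of cycles as in (b), and Lemma~\ref{lem:many}. These give (a), (b) and (c) respectively.
\end{proof}

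\section{Proofs of mixing time results}\label{sec:proofs}

We prove Theorem~\ref{thm:bound} first and then optimize over $\sigma$ to obtain Theorem~\ref{thm:profile}. Write the process as $X_0,\sigma_1,X_1,\sigma_2,\dots$, where $\sigma_t$ is uniform on $G_{X_{t-1}}$ and $X_t$ is uniform on $\X^{\sigma_t}$.

\subsection{Proof of Theorem~\ref{thm:bound}}

The first lemma is the argument of \cite[Lemmas~4.1 and~4.2]{howes}, which works for any action.

\begin{lemma}\label{lem:tv}
Let $B=\{y\in\X:G_y=\{\id\}\}$. For all $x\in\X$ and $t\ge1$,
\[
\left|\,\Vert P^t_x-\pi\Vert_{\TV}-P^t_x(B^c)\right|\le\pi(B^c).
\]
\end{lemma}
\begin{proof}
For $y\in B$, equation \eqref{eq:kernel} gives $P(z,y)=1/(|G_z||\X|)$, which does not depend on $y$. Hence $P^t_x$ is constant on $B$, and so is $\pi$. It follows that
\[
\Vert P^t_x-\pi\Vert_{\TV}=\sum_y(\pi(y)-P^t_x(y))_+\le(\pi(B)-P^t_x(B))_++\pi(B^c)\le P^t_x(B^c)+\pi(B^c).
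\]
The lower bound comes from the test set $B^c$.
\end{proof}

Next we record that small primes contribute little to $\phi$. By Chernoff's bound,
\begin{equation}\label{eq:chernoff}
\Prob\left(\Bin(t,1/y)\le\log_2n\right)\le e^{-\lambda^3/8}\qquad\text{whenever }y\ge1\text{ and }t\ge y\lambda^3.
\end{equation}
Let $m$ divide the order of an element of $S_n$, so that every prime power dividing $m$ is at most $n$. Write $m_{\ge y}$ for the largest divisor of $m$ with no prime factor below $y$. If $p^\alpha\mid m$ and $p^\alpha\nmid J_1\cdots J_t$, then fewer than $\log_2n$ of the $J_i$ are multiples of $p$. A union bound over the primes $p<y$ shows that
\begin{equation}\label{eq:small}
\phi(m,t)-\phi(m_{\ge y},t)\text{ is negligible whenever }t\ge y\lambda^3 .
\end{equation}

The \emph{conditioned process} is the variant in which, for each $t\ge1$, the coloring $X_t$ is uniform among those that are good for $\sigma_t$. By Proposition~\ref{prop:good}, it can be coupled to agree with the original process up to time $n^2+1$, outside an event of negligible probability.

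Call a prime \emph{large} if it is at least $K^2$, and write $\nu_p$ for the $p$-adic valuation. We will use the following consequence of Definition~\ref{def:good}:
\begin{equation}\label{eq:refine}
\begin{gathered}
\text{if $x$ is good for $\sigma$ and $\tau\in\Aut(x)$, then each cycle of $\tau$}\\
\text{lies in a long cycle of $\sigma$ or has length less than $K^2$.}
\end{gathered}
\end{equation}
Indeed, by (a), $\tau$ preserves the union of the cycles of $\sigma$ that are not long. If $\sigma$ has fewer than $K$ cycles, this union has fewer than $K^2$ vertices. Otherwise $\tau$ preserves each of these cycles, by (c).

The next lemma is the approximate lumping.

\begin{lemma}\label{lem:step}
Let $x$ be good for $\sigma\in G$, and let $\tau$ be uniform on $G_x$. Then $\tau$ can be coupled with a uniform element $J$ of $[n!]$ so that, for every large prime $p$,
\begin{equation}\label{eq:step}
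\nu_p(\ord\tau)\le\left(\nu_p(\ord\sigma)-\nu_p(J)\right)_+ .
\end{equation}
If $p$ is locked for $\sigma$, then equality holds, and either $p$ is locked for $\tau$ or $p\nmid\ord\tau$.
\end{lemma}
\begin{proof}
Since $\sigma\in G_x$, we can write $\tau=\rho\sigma^I$, where $\rho$ is uniform on $G_x$ and $I$ is an independent uniform element of $[n!]$. Condition on $\rho$.

For each large prime $p$ with $\alpha_p=\nu_p(\ord\sigma)\ge1$, choose a cycle $C_p$ of $\sigma$ whose length is divisible by $p^{\alpha_p}$. This cycle is long. If $\rho$ rotates it, let $b_p$ be the amount of the rotation, and otherwise put $b_p=0$. Choose an integer $b$ with $b\equiv b_p\pmod{p^{\alpha_p}}$ for all these primes, and define $J\equiv I+b\pmod{n!}$. Then $J$ is uniform on $[n!]$.

Fix a large prime $p$. By \eqref{eq:refine} and (a), a cycle of $\tau$ with length divisible by $p$ must lie in a cycle of $\sigma$ that $\tau$ rotates and whose length is divisible by $p$. This proves \eqref{eq:step} when $p\nmid\ord\sigma$, so assume that $\alpha_p\ge1$.

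Suppose that $\rho$ reflects $C_p$. Then we are in the graph case, and by (b) no other cycle has length divisible by $p$. So $p$ is not locked for $\sigma$, and $p\nmid\ord\tau$.

Suppose that $\rho$ rotates $C_p$. Let $C$ be any cycle with $j=\nu_p(|C|)\ge1$. By (b), $\tau$ rotates $C$ by an amount congruent to $J$ modulo $p^j$. The cycles of $\tau$ inside $C$ therefore have lengths of valuation $(j-\nu_p(J))_+$. Taking the maximum over $C$ gives equality in \eqref{eq:step}.

It remains to check, in the graph case, that a locked prime $p$ with $\nu_p(J)<\alpha_p$ stays locked. If $p\nmid J$, then each cycle of $\sigma$ with length divisible by $p$ contains such a cycle of $\tau$. If $p\mid J$, then $\tau$ splits $C_p$ into at least $p$ cycles, all with length divisible by $p$.
\end{proof}

Once the large primes have disappeared, the identity is reached quickly. Put $T_0=\lceil K^2\lambda^3\rceil$, and note that $2T_0+1\le T$.

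\begin{lemma}\label{lem:clean}
Run the conditioned process from a permutation $\sigma_1$ whose order has no large prime factor. Then $\Prob(\sigma_{1+2T_0}\ne\id)$ is negligible.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:step}, no large prime ever divides $\ord\sigma_t$. Fix a vertex $v$, and let $l_t$ be the length of the cycle of $\sigma_t$ that contains it. By \eqref{eq:refine}, $l_t<K^2$ implies $l_{t+1}<K^2$.

If $l_t\ge K^2$, then $l_{t+1}\le l_t$ by (a), and $l_t$ has a prime factor $p<K^2$. Write $\sigma_{t+1}=\rho\sigma_t^I$ as in the last proof. With probability at least $1/p$, this permutation reflects the cycle of $v$ or rotates it by a multiple of $p$. In both cases $l_{t+1}\le l_t/2$. There can be at most $\log_2n$ such halvings. By \eqref{eq:chernoff} and a union bound over $v$, all cycles of $\sigma_{1+T_0}$ have length less than $K^2$, outside an event of negligible probability.

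From then on $\sigma_t$ has at least $n/K^2\ge K$ cycles. By (c), these cycles are exactly the orbits of $G_{X_t}$. So $\sigma_{t+1}$ fixes $v$ with probability $1/l_t>K^{-2}$, and a vertex that is fixed stays fixed. The probability that some vertex is still moved after $T_0$ more steps is at most $n(1-K^{-2})^{T_0}$, which is negligible.
\end{proof}

\begin{lemma}\label{lem:survive}
There is a negligible $\delta$ such that the original process satisfies, for all $\sigma\in G$ and $1\le t\le n^2+1$,
\[
\phi(\ord^*\sigma,t+T-1)-\delta\le\Prob(\sigma_t\ne\id\mid\sigma_1=\sigma)\le\phi(\ord\sigma,t-T)+\delta .
\]
\end{lemma}
\begin{proof}
It suffices to prove this for the conditioned process. Apply Lemma~\ref{lem:step} at each step. This gives independent uniform elements $J_1,J_2,\dots$ of $[n!]$ such that, for all $j\ge0$ and all large $p$,
\[
\nu_p(\ord\sigma_{j+1})\le\left(\nu_p(\ord\sigma)-\nu_p(J_1\cdots J_j)\right)_+,
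\]
with equality when $p$ is locked for $\sigma$.

The upper bound is trivial for $t<T$. For $t\ge T$, the probability that a large prime divides $\ord\sigma_{t-2T_0}$ is at most $\phi(\ord\sigma,t-2T_0-1)\le\phi(\ord\sigma,t-T)$. Lemma~\ref{lem:clean} handles the remaining $2T_0$ steps.

For the lower bound put $m=\ord^*\sigma$. The equality for locked primes gives
\[
\Prob(\sigma_t\ne\id\mid\sigma_1=\sigma)\ge\phi(m_{\ge K^2},t-1)\ge\phi(m_{\ge K^2},t+T-1).
\]
By \eqref{eq:small}, the right side differs from $\phi(m,t+T-1)$ by a negligible amount.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
If $\sigma_t\ne\id$, then $X_t\notin B$. A coloring that is good for $\id$ lies in $B$, by (c). So Proposition~\ref{prop:good} shows that, for any initial law and any $t\ge1$,
\begin{equation}\label{eq:B}
\Prob(X_t\notin B)-\Prob(\sigma_t\ne\id)\text{ is nonnegative and negligible.}
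\end{equation}
By \eqref{eq:small} with $y=n+1$, the quantity $\phi(\ord\sigma,n^2-T)$ is negligible for every $\sigma\in S_n$. Start the process from $\pi$ and apply Lemma~\ref{lem:survive} and \eqref{eq:B} at $t=n^2$. This shows that $\pi(B^c)$ is negligible. By Lemma~\ref{lem:tv}, $\Vert P^t_x-\pi\Vert_{\TV}$ then differs from $P^t_x(B^c)$ by a negligible amount.

Let $t\le n^2$. When $X_0=x$, the permutation $\sigma_1$ is uniform on $G_x$. Averaging Lemma~\ref{lem:survive} over $\sigma_1$ and using \eqref{eq:B} gives \eqref{eq:start}, since negligible quantities are smaller than $n^{-\log n}$. The upper bound in \eqref{eq:worst} follows. For the lower bound, note that for any $\sigma\in G$,
\[
\max_xP^t_x(B^c)\ge\frac1{|\X^\sigma|}\sum_{x\in\X^\sigma}P^t_x(B^c)\ge\Prob(\sigma_{t+1}\ne\id\mid\sigma_1=\sigma),
\]
and apply Lemma~\ref{lem:survive} again.

For $t>n^2$, we have $d(t)\le d(n^2)$, which is negligible, and the lower bounds in \eqref{eq:start} and \eqref{eq:worst} are negative. So both statements hold for these $t$ as well.
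\end{proof}

\subsection{Proof of Theorem~\ref{thm:profile}}

The following lemma shows that it is best to share the vertices equally among the primes.

\begin{lemma}\label{lem:opt}
Let $c>0$, and let $z_1,\dots,z_k>0$ have sum at most $1$. Then $1-\prod_{i}(1-e^{-c/z_i})\le\Psi(c)$.
\end{lemma}
\begin{proof}
Let $g(z)=-\log(1-e^{-c/z})$ for $z>0$, and $g(0)=0$. This function is continuous and increasing. It suffices to show that, at a maximum of $\sum_ig(z_i)$ over the simplex $z_i\ge0$, $\sum_i z_i=1$, all positive coordinates are equal.

Suppose that a maximum has coordinates $0<a<b$. Then $g'(a)=g'(b)$ and $g''(a)+g''(b)\le0$. Put $\ell(w)=\log g'(e^w)$. Since $g'(z)=c/(z^2(e^{c/z}-1))$, we have
\[
\ell'(w)=-2+\frac{\xi}{1-e^{-\xi}},\qquad\xi=ce^{-w}.
\]
The function $\xi/(1-e^{-\xi})=\frac\xi2(1+\coth\frac\xi2)$ is strictly increasing and convex for $\xi>0$. Hence $\ell'$ is strictly decreasing and convex.

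The integral of $\ell'$ over $[\log a,\log b]$ is zero. Monotonicity gives $\ell'(\log a)>0$, and convexity gives $\ell'(\log a)+\ell'(\log b)\ge0$. Therefore
\[
g''(a)+g''(b)=g'(a)\left(\frac{\ell'(\log a)}a+\frac{\ell'(\log b)}b\right)>\frac{g'(a)}b\left(\ell'(\log a)+\ell'(\log b)\right)\ge0,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
For $\sigma\in S_n$, let $S(\sigma)$ be the set of primes $p\ge2\sqrt n$ that divide $\ord\sigma$. No cycle length is divisible by two of these primes or by the square of one. In particular $\sum_{p\in S(\sigma)}p\le n$. Combining \eqref{eq:coins}, \eqref{eq:small} and Lemma~\ref{lem:opt} shows that, for $w\in\{1,2\}$ and $t\sim cn$,
\begin{equation}\label{eq:budget}
\sum_{p\in S(\sigma)}p\le\frac nw\quad\Longrightarrow\quad
\phi(\ord\sigma,t)\le1-\prod_{p\in S(\sigma)}(1-e^{-t/p})+o(1)\le\Psi(wc)+o(1),
\end{equation}
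uniformly in $\sigma$. Taking $w=1$ and using \eqref{eq:worst} proves part 3 and the upper bound in part 2.

For the upper bound in part 1, let $G=S_n$ in the graph case, and run the conditioned process. Call $p\in S(\sigma)$ \emph{isolated} if the only cycle of $\sigma$ with length divisible by $p$ is a single $p$-cycle. Suppose that $p$ is isolated for $\sigma_t$, with cycle $C$. Consider the permutation that reflects $C$ and fixes all other vertices. It preserves the shape of each pair inside $C$. The pairs joining $C$ to any other given cycle all have one shape, because the two lengths are coprime. So this permutation belongs to $G_{X_t}$, and by (a) exactly half of the elements of $G_{X_t}$ reflect $C$. By \eqref{eq:refine}, $p$ then leaves the order at the next step with probability at least $1/2$, and otherwise remains isolated.

It follows that, with probability at least $1-n2^{-T}$, no prime isolated for $\sigma_1$ divides $\ord\sigma_{T+1}$. Each other prime $p\in S(\sigma_1)$ occupies at least $2p$ vertices, and these sets of vertices are disjoint. No new large prime appears, so $\sum_{p\in S(\sigma_{T+1})}p\le n/2$. The same holds for the original process with probability $1-o(1)$. Now apply Lemma~\ref{lem:survive} from time $T+1$, together with \eqref{eq:budget} for $w=2$. This gives $\Prob(\sigma_{\lfloor cn\rfloor}\ne\id)\le\Psi(2c)+o(1)$, uniformly in $X_0$. By \eqref{eq:B} and Lemma~\ref{lem:tv}, $\limsup d(cn)\le\Psi(2c)$.

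For the lower bounds, let $w=2$ in part 1 and $w=1$ in part 2, and fix $k\ge1$. By the prime number theorem there are distinct primes $p_1,\dots,p_k\le n/(wk)$ with $p_i\sim n/(wk)$. Let $\sigma$ have $w$ cycles of each length $p_i$ and fix the remaining vertices. Then $\ord^*\sigma=p_1\cdots p_k$. By \eqref{eq:worst} and \eqref{eq:coins},
\[
\liminf_{n\to\infty}d(cn)\ge1-(1-e^{-wkc})^k .
\]
Maximizing over $k$ completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

Theorem~\ref{thm:bound} also gives information on time scales shorter than $n$.

\subsection{Groups without large primes}

Let $p$ be the largest prime factor of $|G|$. By \eqref{eq:worst} and \eqref{eq:small}, $t_{\mathrm{mix}}=O(T+p(\log n)^3)$. For example, every $2$-group acting on graphs mixes in polylogarithmic time. Outside the graph case, an element of order $p$ gives the lower bound $d(t)\ge(1-1/p)^{t+T}-n^{-\log n}$.

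\subsection{Groups with cutoff}

Let $G$ be generated by a permutation whose nontrivial cycles are two cycles of each of the distinct prime lengths $p_1,\dots,p_k$. Suppose that $k\to\infty$, that $p/T\to\infty$, and that $p_i=p(1+o(1/\log k))$ uniformly in $i$. Then \eqref{eq:worst} and \eqref{eq:coins} give
\[
d(p\log k+cp)\to1-\exp(-e^{-c})\qquad\text{for every }c\in\mathbb{R}.
\]
This is the profile that Howes found for Sylow double cosets \cite{howes}.

\subsection{The empty starting state}

Take $G=S_n$ and start from a constant coloring $x$, so that $G_x=S_n$. Erd\H{o}s and Tur\'an \cite{et} showed that, for fixed $\varepsilon>0$, the order of a uniform permutation has a prime factor exceeding $n^{1-\varepsilon}$ with probability tending to $1$. Outside the graph case, \eqref{eq:start} then shows that the distance after $n^{1-2\varepsilon}$ steps tends to $1$. So this natural starting state already needs $n^{1-o(1)}$ steps.

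\section{Related samplers}\label{sec:related}

Unlabeled graphs can be sampled efficiently without a Markov chain. Dixon and Wilf \cite{dw} draw a cycle type directly from its stationary law and then draw an invariant graph. Wormald \cite{wormald} uses rejection sampling. Our results concern the Burnside process itself. They count its steps, and do not account for the cost of sampling from $G_x$.

As in \cite{howes}, the argument is close to the method of strong stationary times \cite{ad}. At the first time that $\sigma_t=\id$, the coloring $X_t$ is exactly uniform on $\X$ and independent of that time. The uniform law is not $\pi$, but it is very close to $\pi$.

\section{Other actions}\label{sec:other}

Some of the method applies to an arbitrary permutation group acting on words, which is the setting of \cite{jerrum,gj}. The next result gives a general condition for rapid mixing there. It does not apply to graphs, where a transposition has only $n-2$ nontrivial cycles on pairs.

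\begin{proposition}\label{prop:general}
Let $G$ be a nontrivial permutation group on $N$ positions, acting on their $q$-colorings. Suppose that every element other than $\id$ has at least $\kappa$ cycles of length two or more, where $\kappa\ge24\log_2N\log_2|G|$. Then $d(t)\le4N/(\kappa t)+|G|2^{-\kappa}$ for all integers $t\ge1$.
\end{proposition}
\begin{proof}
Write $\orb(H)$ for the number of orbits of $H\le G$ on the positions, and $\cyc(\sigma)=\orb(\langle\sigma\rangle)$. Let $H'\le H$ have $m$ orbits that are not orbits of $H$. A uniform $h\in H$ preserves each of them with probability at most $1/2$. So for some $h$, the group $\langle H',h\rangle$ has at most $3m/4$ such orbits. It follows that $H$ has the same orbits as a subgroup generated by $j=\lceil3\log_2N\rceil$ elements. Thus subgroups of $G$ give at most $|G|^j$ partitions into orbits.

The orbits of $G_{X_t}$ are unions of cycles of $\sigma_t$, and $X_t$ is constant on each of them. Given $\sigma_t$, the difference $\cyc(\sigma_t)-\orb(G_{X_t})$ is therefore at least $i$ with probability at most $|G|^j2^{-i}$. Its mean is at most $j\log_2|G|+2\le\kappa/4$.

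Given $X_t$, the mean number of positions fixed by $\sigma_{t+1}$ is $\orb(G_{X_t})$. If $\sigma_t\ne\id$, then $\sigma_{t+1}\ne\id$ with probability at least $1/2$, so the mean of $\cyc(\sigma_{t+1})$ is at least $\orb(G_{X_t})+\kappa/2$. Hence $\cyc(\sigma_t)$ has drift at least $\kappa/4$ until the first time $\zeta$ with $\sigma_\zeta=\id$. Since $\cyc\le N$, optional stopping and Markov's inequality give $\Prob(\zeta>t)\le4N/(\kappa t)$.

The coloring $X_\zeta$ is uniform and independent of $\zeta$. Finally, $\pi$ is the mixture of the uniform laws on the sets $\X^\sigma$, with weights proportional to $q^{\cyc(\sigma)}$. Since $\cyc(\sigma)\le N-\kappa$ for $\sigma\ne\id$, the uniform law is within $|G|2^{-\kappa}$ of $\pi$. Further steps do not increase this distance.
\end{proof}

For example, consider Boolean functions of $m$ variables, up to permuting and negating the variables. Here $N=2^m$. Each group element other than $\id$ moves at least half of the positions and has order at most $2e^{m/e}$. So we may take $\kappa=N/(4e^{m/e})$ for large $m$, and $t_{\mathrm{mix}}=O(N^{0.54})$.

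Neither Theorem~\ref{thm:bound} nor Proposition~\ref{prop:general} covers binary matrices up to row and column permutations. There, a pair of cycles of coprime lengths leaves almost no randomness in the next coloring. The same difficulty arises for Singer cycles in linear groups. These examples suggest the following question.

\begin{question}
Does the Burnside process on $q$-colorings mix in time polynomial in the degree for every primitive permutation group?
\end{question}

In the graph case the two sides of \eqref{eq:start} can differ, because a prime that is not locked may become locked when its cycle splits.

\begin{question}
What is the limit profile of the Burnside process on unlabeled graphs when it starts from the empty graph?
\end{question}

\end{document}
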